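\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exas}[thm]{Examples}

\newcommand{\lam}{\texorpdfstring{\ensuremath{\lambda}}{lambda}}
\newcommand{\Addrs}{\mathbb{A}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Null}{\varnothing}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\FV}[1]{\mathrm{FV}(#1)}
\newcommand{\comb}[1]{\mathbf{#1}}
\newcommand{\Load}[1]{\mathtt{Load}~{#1}}
\newcommand{\Call}[1]{\mathtt{Call}~{#1}}
\newcommand{\Apply}[3]{#3\shortleftarrow\mathtt{App}(#1,#2)}
\newcommand{\at}{\mathbin{@}}
\newcommand{\reds}{\twoheadrightarrow}
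\newcommand{\mx}{\mathsf{x}}
\newcommand{\rE}{\mathrel{\mathcal{E}}}
\newcommand{\rH}{\mathrel{\mathcal{H}}}
\newcommand{\lift}[1]{\mathrel{\widehat{#1}}}
\newcommand{\lE}{\lift{\mathcal{E}}}
\newcommand{\lH}{\lift{\mathcal{H}}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cls}[1]{\overline{#1}}
\newcommand{\code}[2][\vec x]{\lvert #2\rvert_{#1}}
\newcommand{\Int}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\redrule}{\textup{(red)}}
\newcommand{\aerule}{\textup{(\ae)}}

\begin{document}

\title{The \lam-Model of Addressing Machines, Without Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Penna, Intrigila and Manzonetto proved that addressing machines, taken modulo evaluation and an infinitary rule resembling the $\omega$-rule, form a non-trivial and non-extensional model of the untyped \lam-calculus. Their proof of non-triviality goes through a confluence theorem, machines with holes, and an ordinal analysis of derivations.

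We give a short, self-contained proof of the same theorem, for the same model and an arbitrary assignment of addresses. Non-triviality comes from one induction on the length of a terminating computation, in the style of Milner's context lemma. The axioms of a \lam-model come from an induction on \lam-terms that involves no substitution.
\end{abstract}

\maketitle

\section*{Introduction}

Models of the untyped \lam-calculus are usually built from its own syntax or from spaces of continuous functions~\cite{Bare}. Building one from machines is less straightforward. A machine representing $\lambda x.M$ does nothing until it receives an input, whereas the \lam-calculus allows $M$ to be converted underneath the abstraction. Some machines must therefore be identified merely because they respond in the same way to every input, and one has to show that these identifications do not collapse the whole structure.

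Della Penna, Intrigila and Manzonetto~\cite{DIM} carried this out for \emph{addressing machines}, whose only data are the addresses of other machines. They consider the least equivalence $\equiv$ that contains evaluation, permits replacing the addresses stored in a machine by equivalent ones, and identifies two machines waiting for an input whenever they become equivalent on every input. Their main theorem says that the quotient $\cS$ is a syntactic \lam-model~\cite[Thm.~4.10]{DIM} which is non-trivial~\cite[Lemma~4.5]{DIM}. They add that it is not extensional and that its theory is not sensible~\cite[Lemma~4.12, Prop.~4.13]{DIM}.

The hard part is non-triviality, because the last rule has infinitely many premises and is interleaved with transitivity. The proof in~\cite[\S5]{DIM} stratifies $\equiv$ into three families of relations, indexed by countable ordinals and governed by fourteen rules. It enlarges the address space to accommodate machines with a hole, tracks the hole by an underlined reduction, and ends with a nested transfinite induction. Its base case relies in turn on confluence and postponement results for a second reduction relation~\cite[\S3]{DIM}.

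In this article we prove all the statements above without analysing derivations. Say that two machines pass the same tests if, whatever tape is appended to them, their runs have the same outcome. This relation is visibly an equivalence, and it satisfies the infinitary rule because a tape is either empty or has a first element. Since $\equiv$ is the \emph{least} equivalence satisfying its rules, all that remains is to justify the replacement of stored addresses. This takes a short induction on the length of a run, in which only the instruction $\mathtt{Call}$ needs an argument.

\medskip\noindent\textbf{Contents.}
Sections~\ref{sec:pre} and~\ref{sec:machines} recall the definitions of syntactic \lam-models and addressing machines. In Section~\ref{sec:model} we construct $\cS$ and derive the main theorem (Theorem~\ref{thm:main}) from a consistency statement (Proposition~\ref{prop:consistency}). Here a single lemma replaces the substitution, weakening and permutation properties of~\cite[Lemma~4.8]{DIM}. Section~\ref{sec:consistency} proves the consistency statement. No result from~\cite{DIM} or elsewhere is used in the proofs.

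\medskip\noindent\textbf{Related works.}
The machines, the equivalence $\equiv$, the translation of \lam-terms and the theorem itself are due to~\cite{DIM}, where the consistency proof is adapted from Barendregt's treatment of the $\omega$-rule~\cite{BarTh}. We know of no other proof; the later articles on addressing machines~\cite{IMM22,IMM25} concern a typed extension and PCF.

The techniques we use are classical, and our contribution is to show that they suffice here. Lemma~\ref{lem:context} is a context lemma in the sense of Milner~\cite{Milner}. Comparing untyped programs on all lists of arguments goes back to Abramsky's lazy \lam-calculus~\cite{Abramsky,AO}. Closing a relation under the operations of the language and then arguing by induction on a computation is the pattern of the operational proofs of context lemmas, and of Howe's method~\cite{Howe}. A general congruence theorem of this kind for combinatory languages is given in~\cite[Thm.~III.8]{Urbat}; it concerns finite terms, whereas addressing machines may refer to each other circularly. Finally, interpreting an abstraction by a distinguished representative of a function is the idea behind Meyer's environment models~\cite{Meyer}.

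\section{Preliminaries}\label{sec:pre}

Our notation for the \lam-calculus is that of~\cite{Bare}. Given a set $D$, the terms of $\Lambda(D)$ are generated by
\[
M,N\ ::=\ x\mid\underline d\mid MN\mid\lambda x.M\qquad(d\in D).
\]
We let $\comb I=\lambda x.x$, $\comb 1=\lambda xy.xy$, $\comb\Delta=\lambda x.xx$ and $\comb\Omega=\comb\Delta\comb\Delta$. A \emph{valuation} $\rho$ maps variables to elements of $D$, and $\rho[x:=d]$ is $\rho$ with its value at $x$ changed to $d$.

\begin{defi}\label{def:model}
A \emph{syntactic \lam-model} consists of a set $D$, a binary operation on $D$, and elements $\Int M\rho\in D$ for $M\in\Lambda(D)$, invariant under renaming of bound variables, such that:
\begin{enumerate}[(i)]
\item $\Int x\rho=\rho(x)$;
\item $\Int{\underline d}\rho=d$;
\item $\Int{MN}\rho=\Int M\rho\cdot\Int N\rho$;
\item $\Int{\lambda x.M}\rho\cdot d=\Int M{\rho[x:=d]}$ for all $d\in D$;
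\item $\Int M\rho=\Int M{\rho'}$ whenever $\rho$ and $\rho'$ agree on $\FV M$;
\item if $\Int M{\rho[x:=d]}=\Int N{\rho[x:=d]}$ for all $d\in D$, then $\Int{\lambda x.M}\rho=\Int{\lambda x.N}\rho$.
\end{enumerate}
\end{defi}

We omit $\rho$ for closed terms. The model is \emph{extensional} if $d=d'$ holds whenever $d\cdot e=d'\cdot e$ for all $e$. Its \emph{theory} consists of the equations between constant-free terms that hold under all valuations. An \emph{extensional} theory contains $\eta$-conversion, so it equates $\comb I$ and $\comb 1$. A \emph{sensible} theory equates all unsolvable terms, among which are $\comb\Omega$ and $\lambda x.\comb\Omega$.

\section{Addressing Machines}\label{sec:machines}

This section recalls the formalism of~\cite[\S2]{DIM}. Let $\Addrs$ be a countably infinite set of \emph{addresses}, and let $\Null\notin\Addrs$ mark an uninitialized register.

\subsection{Machines and their addresses}

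\begin{defi}\
\begin{enumerate}[(i)]
\item A \emph{tape} is a finite list of addresses. We write $[]$ for the empty tape, $a::T$ for the tape with head $a$ and tail $T$, and $T\at U$ for concatenation.
\item A \emph{program} is a list of instructions $\Load i$, followed by a list of instructions $\Apply ijk$, followed by at most one instruction $\Call i$, where $i,j,k\in\nat$. The empty program is written $\varepsilon$.
\item An \emph{addressing machine} is a tuple $\tuple{\vec R,P,T}$ made of registers $\vec R=R_0,\dots,R_{r-1}$ with values in $\Addrs\cup\{\Null\}$, a program $P$ and a tape $T$. The program must be \emph{valid}: every register it reads exists, and is either initialized in $\vec R$ or written by an earlier instruction. Here $\Load i$ writes $R_i$, the instruction $\Apply ijk$ reads $R_i,R_j$ and writes $R_k$, and $\Call i$ reads $R_i$.
\item An \emph{address table map} is a bijection from the set of all machines to $\Addrs$.
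\end{enumerate}
\end{defi}

From now on an arbitrary address table map is fixed, and \emph{we identify each machine with its address}. A machine may well store its own address; accordingly, we never argue by induction on the structure of a machine. For $a=\tuple{\vec R,P,T}$, a tape $U$ and $b\in\Addrs$, set
\[
a\at U=\tuple{\vec R,P,T\at U},\qquad ab=a\at[b].
\]
The \emph{application} $ab$ associates to the left, so that $a\vec b=ab_1\cdots b_n=a\at[b_1,\dots,b_n]$.

\subsection{Operational semantics}

Let $\vec R[R_i:=a]$ be the result of storing $a$ in $R_i$. If that register does not exist, the result is $\vec R$. We write $\Load -$ for a load into a non-existing register, which thus discards an input.

\begin{defi}
\emph{Head reduction} is given by the rules
\[
\begin{array}{rcl}
\tuple{\vec R,\ \Load i;P,\ a::T}&\to&\tuple{\vec R[R_i:=a],\ P,\ T},\\[2pt]
\tuple{\vec R,\ \Apply ijk;P,\ T}&\to&\tuple{\vec R[R_k:=R_iR_j],\ P,\ T},\\[2pt]
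\tuple{\vec R,\ \Call i,\ T}&\to&R_i\at T.
\end{array}
\]
Its transitive closure is $\to^+$ and its reflexive-transitive closure is $\reds$. A machine is \emph{final} if no rule applies to it. It is \emph{stuck} if its program starts with a $\mathtt{Load}$ and its tape is empty, and it \emph{gets stuck} if it reduces to a stuck machine in zero or more steps.
\end{defi}

\begin{rem}\label{rem:red}
Inspection of the three rules shows that reduction preserves validity, that it is deterministic, and that $a\to b$ implies $a\at T\to b\at T$.
\end{rem}

\begin{exas}\label{ex:machines}\
\begin{enumerate}[(i)]
\item The \emph{indeterminates} $\mx_n=\tuple{\Null^{n+1},\varepsilon,[]}$, for $n\in\nat$, are pairwise distinct. They are final and not stuck.
\item The machine $\mathsf K=\tuple{\Null,\ \Load 0;\Load -;\Call 0,\ []}$ satisfies $\mathsf Kab\reds a$.
\item The machine $\mathsf S=\tuple{\Null^3,P,[]}$, where $P$ is
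\[
\Load 0;\Load 1;\Load 2;\ \Apply 020;\ \Apply 121;\ \Apply 012;\ \Call 2,
\]
satisfies $\mathsf Sabc\reds ac(bc)$, while $\mathsf Sab$ gets stuck.
\end{enumerate}
\end{exas}

The next definition compares two machines by looking one level inside them.

\begin{defi}
Let $\mathcal E$ be a binary relation on $\Addrs$. Two registers are $\mathcal E$-related if both are $\Null$ or if they hold $\mathcal E$-related addresses. Two lists are $\mathcal E$-related if they have equal length and are related componentwise. The \emph{lifting} of $\mathcal E$ is defined by
\[
\tuple{\vec R,P,T}\lE\tuple{\vec R',P',T'}\iff \vec R\rE\vec R',\quad P=P'\quad\text{and}\quad T\rE T'.
\]
\end{defi}

\begin{rem}\label{rem:lift}
Lifting is monotone in $\mathcal E$, and preserves reflexivity and symmetry. Moreover, $a\lE b$ and $T\rE T'$ imply $a\at T\lE b\at T'$.
\end{rem}

\section{Lambda Models via Stuck Representatives}\label{sec:model}

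We start with the equivalence that defines the model.

\begin{defi}\label{def:closed}
An equivalence $\mathcal E$ on $\Addrs$ is \emph{closed} if it satisfies the following rules.
\begin{itemize}
\item[\redrule] If $a\reds a'\lE b$, then $a\rE b$.
\item[\aerule] If $a$ and $b$ get stuck and $ac\rE bc$ for all $c\in\Addrs$, then $a\rE b$.
\end{itemize}
\emph{Applicative equivalence} $\equiv$ is the least closed equivalence.
\end{defi}

It exists because, lifting being monotone, the intersection of all closed equivalences is closed. This is exactly the relation of~\cite[Def.~4.1]{DIM}. By \redrule, each of $a\reds b$ and $a\lift\equiv b$ implies $a\equiv b$.

\begin{lem}\label{lem:cong}
If $a\equiv b$ and $c\equiv c'$, then $ac\equiv bc'$.
\end{lem}

\begin{proof}
Let $a\rE b$ mean that $a\equiv b$ and that $ac\equiv bc$ for all $c$. This is an equivalence contained in $\equiv$. We check that it is closed.

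Case \redrule. If $a\reds a'\lE b$, then $a\reds a'\lift\equiv b$. By Remarks~\ref{rem:red} and~\ref{rem:lift}, also $ac\reds a'c\lift\equiv bc$ for all $c$. The rule \redrule{} for $\equiv$ gives $a\rE b$.

Case \aerule. The premises give $ac\equiv bc$ for all $c$, and then $a\equiv b$ by the rule \aerule{} for $\equiv$.

By minimality, $\equiv$ is contained in $\mathcal E$. Hence $a\equiv b$ and $c\equiv c'$ imply $ac\equiv bc\lift\equiv bc'$.
\end{proof}

\begin{prop}[Consistency]\label{prop:consistency}
Let $a\equiv b$.
\begin{enumerate}[(i)]
\item If $a\reds\mx_n$, then $b\reds\mx_n$.
\item If $a$ gets stuck, then so does $b$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:consistency}, which uses nothing from the present section except Definition~\ref{def:closed}. Item~(i) is the statement obtained by ordinal analysis in~\cite{DIM}.

\subsection{Interpreting \lam-terms}

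Write $\cls a$ for the class of $a$ modulo $\equiv$, and set
\[
D=\Addrs/{\equiv},\qquad \cls a\cdot\cls b=\cls{ab},\qquad F=\{\cls a\mid a\text{ gets stuck}\}.
\]
The operation is well defined by Lemma~\ref{lem:cong}. The rule \aerule{} says that an element of $F$ is determined by the function it represents:
\begin{equation}\label{eq:unique}
f,g\in F\ \text{ and }\ \forall d\in D\,.\,f\cdot d=g\cdot d\quad\Longrightarrow\quad f=g.
\end{equation}
This suggests defining the interpretation directly in $D$.

\begin{defi}\label{def:int}
Let $\cS=(D,\cdot,\Int--)$, where $\Int M\rho$ is given by recursion on $M\in\Lambda(D)$:
\begin{gather*}
\Int x\rho=\rho(x),\qquad\Int{\underline d}\rho=d,\qquad\Int{MN}\rho=\Int M\rho\cdot\Int N\rho,\\
\Int{\lambda y.M}\rho=\text{the }f\in F\text{ such that }f\cdot d=\Int M{\rho[y:=d]}\text{ for all }d\in D.
\end{gather*}
\end{defi}

By~\eqref{eq:unique} there is at most one such $f$. Its existence will be provided by the translation of terms into machines from~\cite[Def.~4.6]{DIM}.\footnote{The exponent $n-i$ in the first clause appears there as $n-i-1$. This is a misprint: the machine has to consume $n$ inputs, as stated in~\cite[Rem.~4.7]{DIM}.}

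\begin{defi}\label{def:code}
Let $M\in\Lambda(D)$, and let $\vec x=x_1,\dots,x_n$ be a list of variables containing $\FV M$, possibly with repetitions. The machine $\code M$ is defined by
\[
\begin{array}{rcl}
\code x&=&\tuple{\Null,\ (\Load -)^{i-1};\Load 0;(\Load -)^{n-i};\Call 0,\ []},\\[2pt]
\code{\underline d}&=&\tuple{c,\ (\Load -)^n;\Call 0,\ []},\\[2pt]
\code{MN}&=&\tuple{\Null^n,\code M,\code N,\Null,\ \mathtt{Apply}_n,\ []},\\[2pt]
\code{\lambda y.M}&=&\code[\vec x,y]M.
\end{array}
\]
Here $i$ is the last index with $x_i=x$, the address $c\in d$ is chosen freely at each occurrence of $\underline d$, and $\mathtt{Apply}_n$ is the program
\[
\begin{array}{l}
\Load 0;\ \cdots;\ \Load{(n-1)};\\
\Apply n0n;\ \cdots;\ \Apply n{n-1}n;\\
\Apply{n+1}0{n+1};\ \cdots;\ \Apply{n+1}{n-1}{n+1};\\
\Apply n{n+1}{n+2};\ \Call{(n+2)}.
\end{array}
\]
\end{defi}

A bound variable is translated according to the position of its binder, so $\code M$ is unaffected by renaming bound variables.

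\begin{rem}\label{rem:run}
Let $\vec a=a_1,\dots,a_n$ be addresses.
\begin{enumerate}[(i)]
\item Executing the programs gives, with $i$ and $c$ as above,
\[
\code x\,\vec a\to^+a_i,\qquad\code{\underline d}\,\vec a\to^+c,\qquad\code{MN}\,\vec a\to^+(\code M\,\vec a)(\code N\,\vec a).
\]
\item By induction on $M$, the machine $\code M$ has an empty tape and a program starting with at least $n$ loads. Hence $\code{\lambda y.M}\,\vec a=\code[\vec x,y]M\,\vec a$ has $n$ inputs for at least $n+1$ loads, and gets stuck.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:int}
The value $\Int M\sigma$ is defined for every term $M$ and valuation $\sigma$. Moreover, if $\FV M\subseteq\vec x$ and $\sigma=\rho[x_1:=\cls{a_1}]\cdots[x_n:=\cls{a_n}]$, then
\[
\Int M\sigma=\cls{\code M\,\vec a}.
\]
\end{lem}

\begin{proof}
Every valuation $\sigma$ has the indicated form: take $\rho=\sigma$ and $a_i\in\sigma(x_i)$. It is therefore enough to prove, by induction on $M$, that the left-hand side is defined and equal to the right-hand side.

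Case $M=x$ or $M=\underline d$. By Remark~\ref{rem:run}(i), the right-hand side is $\cls{a_i}=\sigma(x)$, respectively $\cls c=d$.

Case $M=N_1N_2$. By Remark~\ref{rem:run}(i) and the induction hypothesis, the right-hand side is $\cls{\code{N_1}\,\vec a}\cdot\cls{\code{N_2}\,\vec a}=\Int{N_1}\sigma\cdot\Int{N_2}\sigma$.

Case $M=\lambda y.N$. The right-hand side $f$ belongs to $F$ by Remark~\ref{rem:run}(ii). For every $b\in\Addrs$, the induction hypothesis for the list $\vec x,y$ gives
\[
f\cdot\cls b=\cls{\code[\vec x,y]N\,\vec a\,b}=\Int N{\sigma[y:=\cls b]}.
\]
So $f$ is the element required by Definition~\ref{def:int}.
\end{proof}

In particular, for any choice of representatives,
\begin{equation}\label{eq:int}
\Int M\rho=\cls{\code M\,\vec a}\qquad\text{whenever }\FV M\subseteq\vec x\text{ and }a_i\in\rho(x_i)\text{ for all }i.
\end{equation}
This formula is the definition of the interpretation in~\cite[Def.~4.9]{DIM}. Thus $\cS$ has the same carrier, application and interpretation as the structure studied there.

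\begin{thm}\label{thm:main}
For every address table map, the following hold.
\begin{enumerate}[(i)]
\item $\cS$ is a syntactic \lam-model.
\item $\cS$ is non-trivial: the classes $\cls{\mx_n}$ are pairwise distinct, and $\cls{\mathsf K}\neq\cls{\mathsf S}$.
\item Neither $\cS$ nor its theory is extensional. In particular, the theory is consistent.
\item The theory of $\cS$ is not sensible.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The first four conditions of Definition~\ref{def:model} hold by Definition~\ref{def:int}, and the sixth by~\eqref{eq:unique}. The fifth follows from~\eqref{eq:int} with $\vec x$ enumerating $\FV M$, and so does invariance under renaming.

(ii) If $\mx_m\equiv\mx_n$, then $\mx_n\reds\mx_m$ by Proposition~\ref{prop:consistency}(i), whence $m=n$. Next, $\mathsf K\mx_0\mx_0\reds\mx_0$ while $\mathsf S\mx_0\mx_0$ gets stuck. These machines are inequivalent by the same proposition, so $\mathsf K\not\equiv\mathsf S$ by Lemma~\ref{lem:cong}.

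(iii) By Proposition~\ref{prop:consistency}(ii), we have $\cls a\in F$ only if $a$ gets stuck. So $d=\cls{\mx_0}$ is not in $F$, whereas $d'=\Int{\comb 1}{}\cdot d=\Int{\lambda y.xy}{\rho[x:=d]}$ is. Thus $d\neq d'$, although $d\cdot e=d'\cdot e$ for all $e$. As $\Int{\comb I}{}\cdot d=d$, we also get $\Int{\comb I}{}\neq\Int{\comb 1}{}$.

(iv) Since $\Int{\lambda x.\comb\Omega}{}\in F$ and $\Int{\comb\Omega}{}=\cls{\code[]{\comb\Omega}}$, it suffices to show that $\code[]{\comb\Omega}$ does not get stuck. Put $p=\code[x]x$ and $\delta=\code[]{\comb\Delta}=\code[x]{xx}$. If $a\reds\delta$, then Remark~\ref{rem:run}(i) gives
\[
aa\reds\delta a\to^+(pa)(pa),\qquad\text{where again }pa\reds a\reds\delta.
\]
Starting from $\code[]{\comb\Omega}\reds\delta\delta$ and iterating, we see that $\code[]{\comb\Omega}$ runs forever.
\end{proof}

\section{Consistency Proof via a Context Lemma}\label{sec:consistency}

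To prove Proposition~\ref{prop:consistency}, we exhibit one closed equivalence having the two required properties.

\subsection{Testing machines on tapes}

\begin{defi}\label{def:test}\
\begin{enumerate}[(i)]
\item The \emph{outcome} of a machine $a$ is
\[
\out(a)=\begin{cases}n,&\text{if }a\reds\mx_n,\\ \mathsf{stuck},&\text{if $a$ gets stuck},\\ \bot,&\text{otherwise.}\end{cases}
\]
\item We write $a\sim b$ if $\out(a\at T)=\out(b\at T)$ for every tape $T$.
\item We let $\mathcal H$ be the least relation on $\Addrs$ such that, for all machines $c,d$ and tapes $U,V$,
\begin{equation}\label{eq:H}
c\sim d\ \text{ and }\ U\rH V\quad\Longrightarrow\quad c\at U\rH d\at V.
\end{equation}
\end{enumerate}
\end{defi}

By determinism the outcome is well defined, and $a\to b$ implies $\out(a)=\out(b)$. Clearly $\sim$ is an equivalence. The relation $\mathcal H$ is just the closure of $\sim$ under application; we shall not need it to be transitive.

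\begin{rem}\label{rem:H}\
\begin{enumerate}[(i)]
\item Taking $U=V=[]$ shows that $\mathcal H$ contains $\sim$. In particular, it is reflexive.
\item By minimality, every pair in $\mathcal H$ is the conclusion of an instance of~\eqref{eq:H}.
\item If $a\rH b$ and $T\rH T'$, then $a\at T\rH b\at T'$. Indeed, write $a=c\at U$ and $b=d\at V$ as in~(ii), and apply~\eqref{eq:H} to the tapes $U\at T$ and $V\at T'$.
\end{enumerate}
\end{rem}

\subsection{The context lemma}

Two machines with the same program and related contents execute the same instructions until they make a call. At that point we change the arguments of the callee using the induction hypothesis, and then the callee itself using the definition of $\sim$.

\begin{lem}\label{lem:context}
If $a\lH b$ and $\out(a)\neq\bot$, then $\out(a)=\out(b)$.
\end{lem}

\begin{proof}
By induction on the number $\ell$ of steps that $a$ takes to reach a final machine, for all $a$ and $b$ at once. Write $a=\tuple{\vec R,P,T}$ and $b=\tuple{\vec R',P,T'}$, with $\vec R\rH\vec R'$ and $T\rH T'$.

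Case $\ell=0$. If $a=\mx_n$, then $a$ stores no address, so $b=a$. Otherwise $a$ is stuck, and so is $b$, which has the same program and an empty tape.

Case $\ell>0$. Let $a\to a'$. Since $T$ and $T'$ have the same length, $b\to b'$ by the same instruction. We must show $\out(a')=\out(b')$, knowing that $a'$ takes $\ell-1$ steps.

Subcase $\Load i$. The heads of $T$ and $T'$ are related, and so are their tails. Hence $a'\lH b'$ and the induction hypothesis applies.

Subcase $\Apply ijk$. We have $R_iR_j\rH R'_iR'_j$ by Remark~\ref{rem:H}(iii). Again $a'\lH b'$ and the induction hypothesis applies.

Subcase $\Call i$. Here $a'=R_i\at T\rH R'_i\at T'=b'$ by Remark~\ref{rem:H}(iii). By Remark~\ref{rem:H}(ii), we can write
\[
a'=c\at U,\qquad b'=d\at V,\qquad\text{with }c\sim d\text{ and }U\rH V.
\]
As $\mathcal H$ is reflexive, Remark~\ref{rem:lift} gives $a'=c\at U\lH c\at V$. Therefore
\[
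\out(a')=\out(c\at V)=\out(d\at V)=\out(b'),
\]
where the first equality is the induction hypothesis and the second holds because $c\sim d$.
\end{proof}

\begin{prop}\label{prop:closed}
The equivalence $\sim$ is closed.
\end{prop}

\begin{proof}
For each rule we assume its premises, fix a tape $T$, and show $\out(a\at T)=\out(b\at T)$.

Case \redrule. From $a\reds a'\lift\sim b$ we get $a\at T\reds a'\at T\lift\sim b\at T$, by Remarks~\ref{rem:red} and~\ref{rem:lift}. Since $\sim$ is symmetric and contained in $\mathcal H$, the machines $a'\at T$ and $b\at T$ are $\widehat{\mathcal H}$-related in both directions. If one of their outcomes differs from $\bot$, then the two agree by Lemma~\ref{lem:context}; otherwise both are $\bot$. So $\out(a\at T)=\out(a'\at T)=\out(b\at T)$.

Case \aerule. If $T=[]$, both outcomes are $\mathsf{stuck}$. If $T=c::U$, then $a\at T=(ac)\at U$ and $b\at T=(bc)\at U$ have the same outcome because $ac\sim bc$.
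\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
Since $\equiv$ is the least closed equivalence, $a\equiv b$ implies $a\sim b$. Taking the empty tape, we obtain $\out(a)=\out(b)$.
\end{proof}

\section{Conclusions and Further Works}

We have proved the main theorem of~\cite{DIM} using head reduction alone. The infinitary rule is handled by a case distinction on a tape, and transitivity by the transitivity of equality between outcomes. Circular references between machines need no special care, because the lifting never looks more than one level deep.

The argument is also easy to vary. In~\cite[\S6]{DIM} it is left open whether the quotient remains non-trivial when the requirement that $a$ and $b$ get stuck is dropped from \aerule, which makes the quotient extensional. It does, by the following change to Section~\ref{sec:consistency}. Extend $\to$ to a deterministic relation $\rightsquigarrow$ by adding $a\rightsquigarrow a\mx_0$ for stuck $a$. Redefine $\out(a)$ as $n$ if $a\rightsquigarrow^*\mx_n\at T$ for some $T$, and as $\bot$ otherwise.

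Lemma~\ref{lem:context} then holds by induction on the number of $\rightsquigarrow$-steps: in the base case $a=\mx_n\at T$ forces $b=\mx_n\at T'$, and in the one new subcase both machines are stuck and $a\mx_0\lH b\mx_0$. In Proposition~\ref{prop:closed}, only the empty tape in the case \aerule{} needs a new argument. For this, observe that $\out(a)=\out(a\mx_0)$ for every $a$. Indeed, if the head reduction of $a$ is infinite, then so is that of $a\mx_0$. If it ends in $a'$, then $a\mx_0\reds a'\mx_0$, and either $a'\rightsquigarrow a'\mx_0$, or these two machines have an empty program and differ only in their tapes. Hence the premise $a\mx_0\sim b\mx_0$ gives $\out(a)=\out(b)$, and the indeterminates remain pairwise inequivalent. The proofs of Lemmas~\ref{lem:cong} and~\ref{lem:int} and of Theorem~\ref{thm:main}(i) apply unchanged, so this quotient is an infinite extensional \lam-model.

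We have not addressed the sensible variant proposed in~\cite[\S6]{DIM}, nor the conjecture made there that the theory of $\cS$ is independent of the address table map.

\end{document}
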